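\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ent}{\mathfrak{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Qh}{Q^{\mathrm h}}
\newcommand{\Qc}{Q^{\mathrm c}}

\begin{document}
\title[Sharp entropy threshold for a polyatomic gas]{The sharp entropy threshold for large-amplitude solutions of the polyatomic Boltzmann equation}
\author{Claude}
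\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann equation on the torus for a gas with $\delta\ge2$ internal degrees of freedom. Ko and Son proved that a perturbation of size $M_0$ in a Gaussian-weighted $L^\infty$ norm, with an extra polynomial weight of order $\beta>7$, relaxes to equilibrium if its relative entropy is below some $\varepsilon(M_0)$. We show that the best threshold satisfies $\log(1/\varepsilon(M_0))\simeq M_0^{4/(2\beta+\delta-2)}$ for large $M_0$. For larger entropy the weighted norm can blow up in finite time, so the entropy condition cannot be removed. The result covers every $\beta$ for which the amplitude controls the local existence time. For data with only polynomial decay, we prove global existence and exponential relaxation under the scale-critical condition that the relative entropy is at most $cM_0^{-2}\log M_0$.
\end{abstract}
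\maketitle
\tableofcontents

\section{Introduction}

\textit{The polyatomic Boltzmann equation} describes a dilute gas whose molecules exchange kinetic and internal energy when they collide. In the Borgnakke--Larsen model \cite{BL,BDLP}, the state of a molecule is $p=(v,I)\in\R^3\times\R_+$ and its energy is $E=|v|^2/2+I$. The distribution $F(t,x,p)\geq0$, with $x\in\T^3=\R^3/\mathbb Z^3$, solves
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0 .
\end{equation}
We take the collision operator of \cite{Be,DL,KS}. It depends on the number $\delta\ge2$ of internal degrees of freedom, an exponent $\alpha\in[0,2)$ and a constant $c_0>0$. Put
\[
\gamma=1-\frac\alpha2\in(0,1],\qquad a=\frac\delta2-1,\qquad b=a+\frac52,\qquad
\Phi=\Phi(p,p_*)=\frac{|v-v_*|^2}4+I+I_* .
\]
With $G_*=G(p_*)$, $F'=F(p')$ and so on, the operator is
\begin{gather*}
Q(F,G)=c_0\int\Phi^{\gamma-a-b}\big\{(II_*)^aF'G'_*-(I'I'_*)^aFG_*\big\}\,d\Sigma=Q_+(F,G)-Q_-(F,G),\\
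d\Sigma=\delta_3(v+v_*-v'-v'_*)\,\delta_1(E+E_*-E'-E'_*)\,dp_*\,dp'\,dp'_* .
\end{gather*}
It corresponds to the transition function $B=C\Phi^{1-\alpha/2}$. The collision invariants are $1,v,E$, and the equilibria are the Maxwellians
\[
M_{\rho,u,\Theta}=\frac{\rho\,I^a}{(2\pi)^{3/2}\Gamma(\delta/2)\Theta^{b}}\exp\Big(-\frac{|v-u|^2/2+I}{\Theta}\Big),\qquad M:=M_{1,0,1}.
\]
We write $M_\infty$ for the Maxwellian with the same total mass, momentum and energy as $F_0$. The local and total relative entropies are
\[
\ent(F)=\int M\psi(F/M)\,dp,\qquad \cE(F)=\int_{\T^3}\ent(F)\,dx,\qquad \psi(z)=z\log z-z+1 .
\]

For a monatomic gas, Guo \cite{Guo} used the entropy to control the $L^\infty$ norm of a solution. Duan, Huang, Wang and Yang \cite{DHWY} then constructed global solutions of large amplitude that are small in an integral sense. This theory now includes bounded domains \cite{DW,DKL}, $L^p_vL^\infty_x$ data \cite{KK} and mixtures \cite{KLS}. Polynomial tails were treated in \cite{GMM}, and at large amplitude in \cite{Cao}, where the entropy and an $L^1_xL^\infty_v$ norm are both small. For large entropy there are recent conditional results \cite{HJKLP,Lee}, and blow-up occurs for very hard potentials \cite{JSWZZ}.

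For a polyatomic gas, the homogeneous problem is studied in \cite{GP,AC} and the linearized operator in \cite{Be}. Duan and Li \cite{DL} solved \eqref{BE} for small perturbations of $M$; see \cite{AL} for mixtures. The closest work to ours is that of Ko and Son \cite{KS}. Let
\[
w=(1+|v|+\sqrt I)^\beta .
\]
For $\beta>7$ and each $M_0$, they found $\varepsilon(M_0)>0$ such that data with $\|w(F_0-M)/\sqrt M\|_{L^\infty}\le M_0$, $M_\infty=M$ and $\cE(F_0)\le\varepsilon(M_0)$ converge exponentially to $M$ in the same norm.

Their theorem leaves open whether the entropy condition is needed and how large $\varepsilon(M_0)$ can be. We answer both questions. We know of no earlier sharp threshold of this kind, even for a monatomic gas. We also lower $\beta$, drop the condition $M_\infty=M$, and treat data without Gaussian decay.

\subsection{Main results and scheme of the proof}
A \emph{mild solution} is a nonnegative function that is absolutely continuous and satisfies \eqref{BE} along almost every characteristic. Uniqueness is meant among mild solutions whose weighted norm is bounded on compact time intervals. The positive constants $c,C,\vartheta$ depend only on $\alpha,\beta,\delta,c_0$.

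\begin{theorem}[Gaussian tails]\label{thmG}
Let $\beta\ge3-\alpha-\delta/2$ and $\mu=(2\beta+\delta-2)/4$.
\begin{enumerate}
\item[(i)] Suppose that $M_0\ge2$, $F_0\ge0$, and
\[
\Big\|\frac{w(F_0-M)}{\sqrt M}\Big\|_{L^\infty}\le M_0,\qquad \cE(F_0)\le\exp\big(-CM_0^{1/\mu}\big).
\]
Then \eqref{BE} has a unique global mild solution, and
\[
\Big\|\frac{w(F(t)-M_\infty)}{\sqrt M}\Big\|_{L^\infty}\le CM_0^2e^{-\vartheta t}\qquad(t\ge0).
\]
\item[(ii)] For every sufficiently large $M_0$ there is $F_0\ge0$ with $M_\infty=M$ and
\[
\Big\|\frac{w(F_0-M)}{\sqrt M}\Big\|_{L^\infty}\le M_0,\qquad \cE(F_0)\le\exp\big(-cM_0^{1/\mu}\big),
\]
for which \eqref{BE} has no mild solution with $w(F-M)/\sqrt M$ bounded on $0\le t\le1$.
\end{enumerate}
\end{theorem}

Since $3-\alpha-\delta/2\le2$, part (i) contains the theorem of \cite{KS}. In a polynomially weighted norm, much more entropy is allowed.

\begin{theorem}[Polynomial tails]\label{thmP}
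Let $\beta>9-\alpha$. Suppose that $M_0\ge2$, $F_0\ge0$, and
\[
\|w(F_0-M)\|_{L^\infty}\le M_0,\qquad \cE(F_0)\le c\,\frac{\log M_0}{M_0^2}.
\]
Then \eqref{BE} has a unique global mild solution, and $\|w(F(t)-M_\infty)\|_{L^\infty}\le CM_0^2e^{-\vartheta t}$ for $t\ge0$.
\end{theorem}

In the range of Theorem \ref{thmG}, every datum of amplitude $M_0$ has a solution up to time $c/M_0$ (Lemma \ref{local}). No bound of this kind holds for smaller $\beta$.

\begin{theorem}\label{thmB}
Consider mild solutions with $w(F-M)/\sqrt M$ bounded.
\begin{enumerate}
\item[(i)] If $\beta<3-\alpha-\delta/2$, there is a sequence of nonnegative data, bounded in this norm, whose existence times tend to zero.
\item[(ii)] If $\beta\le1-\delta/2$, the sequence can be chosen with $M_\infty=M$ and $\cE(F_0)\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The data built for Theorem \ref{thmG}(ii) are spatially homogeneous and satisfy the hypotheses of Theorem \ref{thmP} with $M_0=2$. Their solutions are therefore global and converge to $M$ in polynomially weighted norms. What they lose in finite time is the decay rate $e^{-E/2}$. For a monatomic gas, divergence of a Gaussian norm as $t\to\infty$, when the limiting Maxwellian is too hot, was shown in \cite{LPY}.
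\end{remark}

\begin{remark}
The condition in Theorem \ref{thmP} is critical for the scaling $F\mapsto\lambda F(\lambda t,\lambda x,p)$. Indeed, let $F_0=M+\lambda G(\lambda x,p)$, where $G\ge0$ is bounded, compactly supported and nonzero. Then $\cE(F_0)M_0^2/\log M_0\to\|wG\|_{L^\infty}^2\|G\|_{L^1}$ as $\lambda\to\infty$, with $M_0=\lambda\|wG\|_{L^\infty}$. A threshold larger by an unbounded factor would thus admit every profile $G$, however large. We do not prove that such a threshold fails. Nor do we decide whether some entropy threshold exists in the Gaussian class for $1-\delta/2<\beta<3-\alpha-\delta/2$.
\end{remark}

We now outline the proof. As in \cite{DW,KS}, we keep the nonlinear collision frequency $\cR(F)$ on the left of the equation. As in \cite{Guo,DHWY}, the entropy enters through the change of variables $v\mapsto x-\tau v$. A Gr\"onwall argument for the $L^\infty$ norm would lose an exponential in $M_0$. We replace it by a comparison with a barrier,
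\[
|F-M|\le m(p)\{A(t)+H(t,x,v)\},
\]
where $1/m$ is the weight. (For Maxwellian barriers in the homogeneous problem, see \cite{GPV}.) The function $H$ is built from the local entropy along characteristics. It may be as large as $M_0^2$, but its $L^2$ norm on every unit ball of velocities is small compared with $A$. The main estimate, Lemma \ref{key}, shows that this suffices to bound the source term by a fraction of the loss term plus an entropy term. The counterexamples come from a cascade in which collisions repeatedly double the energy.

\medskip
\noindent\textbf{Notations.} We write $D=\partial_t+v\cdot\nabla_x$, $\la z\ra=1+z$, and $\int G=\int G\,dp$. The relation $\simeq$ means equality up to positive constant factors. For a function $H$ of $v$, set
\[
[H]=\sup_{z\in\R^3}\Big(\frac3{4\pi}\int_{|v-z|\le1}|H|^2dv\Big)^{1/2}.
\]
Theorems \ref{thmG}(i) and \ref{thmP} are proved together, as the two cases
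\begin{itemize}
\item[(G)] $m=I^{a/2}e^{-E/2}\la E\ra^{-\beta/2}\simeq\sqrt M/w$, where $\mu=(a+\beta)/2\ge\gamma$;
\item[(P)] $m\simeq\la E\ra^{-k}\simeq1/w$ is given by Lemma \ref{weight}, where $k=\beta/2>\frac72+\gamma$.
\end{itemize}
We put $\|u\|=\|u/m\|_{L^\infty_{x,p}}$. In case (G) we set $k=5$. Then in both cases $m\le C\la E\ra^{-k}$ with $k>\frac72+\gamma$, and $\la E\ra^jM\le C_jm$ for every $j$.

\section{Preliminaries}

\subsection{The collision operator and the weight}
The map $(v,I)\mapsto(v,E)$ preserves Lebesgue measure. In an integral against $d\Sigma$ we may therefore use any two of $p_*,p',p'_*$ as variables, with Jacobian one. The third is fixed by conservation and must have positive internal energy. Let $V=(v+v_*)/2$. We have $\Phi=\Phi(p',p'_*)$, all four internal energies are at most $\Phi$, and all four velocities lie within $\sqrt\Phi$ of $V$. Also
\begin{equation}\label{kin}
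\Phi\le E+E_*=\Phi+|V|^2\le C(\Phi+E_*).
\end{equation}
By scaling, $c_0\int(I'I'_*)^adp'=c_1\Phi^{a+b}$ for fixed $p,p_*$, where $c_1>0$ is a constant. Hence
\begin{gather*}
Q_-(F,G)=F\,\cR(G),\qquad \cR(G)=c_1\int\Phi^\gamma G_*\,dp_*,\\
Q_+(F,G)=Q_+(G,F)=c_1\iint\Phi^\gamma P(p|p',p'_*)F'G'_*\,dp'dp'_* .
\end{gather*}
Here $P=\frac{c_0}{c_1}\Phi^{-a-b}(II_*)^a\one_{I_*>0}$, with $I_*=\Phi-|v-V|^2-I$. It is a probability density in $p$, and $P\le C\Phi^{-5/2}$.

Let $\nu=\cR(M)$ and $\cK=\{|v|\le1,\ 1\le I\le2\}$. We have $\Phi\le\la E\ra\la E_*\ra$ always, and $\Phi\ge\max\{1,c\la E\ra\}$ for $p_*\in\cK$. Thus $\nu_0:=\inf\nu>0$ and, for $G\ge0$,
\begin{equation}\label{nu}
\nu\simeq\la E\ra^\gamma,\qquad c_1\int_\cK G\le\cR(G)\le c_1\la E\ra^\gamma\int G\la E\ra^\gamma .
\end{equation}
Moreover $Q_+(M,M)=\nu M$. The quantity $z=|v-v_*|^2/4+I_*$ satisfies $z\le\Phi\le E+E_*$, and the image of $dp_*$ under $z$ is $Cz^{3/2}dz$. Therefore, for $j>\gamma$,
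\begin{equation}\label{int}
\int_{\Phi\le1}\Phi^{\gamma-5/2}dp_*\le C,\qquad
\int\Phi^{\gamma-5/2}\la E+E_*\ra^{-j}dp_*\le C_j\la E\ra^{\gamma-j}.
\end{equation}

Let $Q_<$ be the part of $Q_+$ on which $E'\le E'_*$, so that $Q_+(F,G)=Q_<(F,G)+Q_<(G,F)$. On this part $E'_*\ge(E+E_*)/2$. Using the variables $(p',p_*)$, we get from \eqref{int} that
\begin{equation}\label{crude}
Q_<(G,\la E\ra^{-j})\le C_j\la E\ra^{\gamma-j}\int G\qquad(G\ge0,\ j>\gamma).
\end{equation}
Next, $Q_+(M,G)\le CI^a\int\Phi^{\gamma-5/2}e^{-E'}G'_*\,d\Sigma$. We may use the variables $(p',p'_*)$, or write $E'=E+E_*-E'_*$ and use $(p_*,p'_*)$. By the first bound in \eqref{int}, the two choices give
\begin{equation}\label{QM}
Q_+(M,G)\le CI^a\int G,\qquad Q_+(M,G)\le CM\int Ge^{E}.
\end{equation}

In case (P) we need a weight for which the gain is smaller than the loss at high energy. We obtain it by summing the iterates of a Povzner-type inequality.

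\begin{lemma}\label{weight}
Let $k>\frac72+\gamma$. There are a function $m\simeq\la E\ra^{-k}$ and constants $\theta>0$, $\Lambda\geq1$ with $\theta(1+1/\Lambda)<1$, such that for all $G\ge0$
\begin{equation}\label{povzner}
2Q_<(G,m)\le m\Big\{\theta c_1\int_{\Lambda\la E'\ra\le E}\Phi(p,p')^\gamma G'dp'+C\int_{\Lambda\la E'\ra>E}\la E'\ra^\gamma G'dp'\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $j=k-\gamma$ and $q=j-\frac52>1$. Consider a collision of the state $0=(0,0)$ with a state $z$ of energy $E_z$. Since $\Phi(0,z)\ge E_z/2$, we have $P(p|0,z)\le CE_z^{-5/2}\one_{E\le E_z}$. Under this density, $E$ and $E_*=E_z-E$ have the same law, and the event $\min\{E,E_*\}\le sE_z$ has probability at most $Cs^{5/2}$. Fix $s>0$ so small that this is at most $\frac12$. Then
\begin{equation}\label{theta0}
2\int P(p|0,z)E^q\,dp\le\theta_0E_z^q,\qquad \theta_0=\tfrac12+\tfrac12\{s^q+(1-s)^q\}<1 .
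\end{equation}

The operator $\cT\varphi(p)=2\int P(p|0,z)\varphi(z)\,dz$ commutes with the dilations $(v,I)\mapsto(\sqrt\lambda v,\lambda I)$. Let $\varphi\ge0$ be homogeneous of degree $-j$ in $\lambda$, so that $\varphi E^qdp$ is dilation invariant. Put $\Delta_n=\{2^n\le E<2^{n+1}\}$ and $|\varphi|_0=\int_{\Delta_0}\varphi E^q$. By dilation and \eqref{theta0},
\[
|\cT\varphi|_0=\sum_{n\in\mathbb Z}\int_{\Delta_0}E^q\,\cT(\varphi\one_{\Delta_n})
=\sum_{n\in\mathbb Z}\int_{\Delta_{-n}}E^q\,\cT(\varphi\one_{\Delta_0})\le\theta_0|\varphi|_0 .
\]
Also $\cT\varphi\le C\int_{E_z\ge E}E_z^{-5/2}\varphi(z)\,dz\le C|\varphi|_0E^{-j}$. Hence $\cT^n(E^{-j})\le C\theta_0^nE^{-j}$. Fix $\theta_0<\theta_*<\theta<1$ and define
\[
\varphi=\sum_{n\ge0}\theta_*^{-n}\cT^n(E^{-j}),\qquad \tilde m(p)=\Phi(p,0)^{-\gamma}\varphi(p).
\]
Then $\cT\varphi\le\theta_*\varphi$ and $\tilde m\simeq E^{-k}$.

Let $J(p,p')=2\int\Phi(p',z)^\gamma P(p|p',z)\tilde m(z)\,dz$. We have shown that $J(p,0)\le\theta_*\Phi(p,0)^\gamma\tilde m(p)$. Consider the compact set $\{E=1,\ E'\le\frac19,\ I,I'\ge0\}$. There the integrand vanishes unless $E_z\ge\frac89$. In that case $\Phi(p',z)\simeq E_z$, so the integrand is at most $CE_z^{\gamma-5/2-k}$, which is integrable. It is continuous at a given $(p,p')$ for all $z$ outside the null set $\{I_*=0\}$. So $J$ is uniformly continuous on the compact set. Since $\tilde m\simeq1$ on $\{E=1\}$, for large $\Lambda$ we obtain
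\[
J(p,p')\le\theta\,\Phi(p,p')^\gamma\tilde m(p)
\]
when $E=1\ge\Lambda E'$. By homogeneity this holds whenever $E\ge\Lambda E'$.

Set $m=\min\{1,\tilde m\}$. Enlarge $\Lambda$ so that $m=\tilde m$ for $E\ge\Lambda$ and $\theta(1+1/\Lambda)<1$. The part of $2Q_<(G,m)$ with $\Lambda\la E'\ra\le E$ is at most the integral of $c_1J(p,p')G'$ over that set. For the other part, use \eqref{crude} and $\la E\ra\le C\la E'\ra$.
\end{proof}

\subsection{Pointwise estimates on the gain term}
Let $\phi\ge0$ satisfy $\phi(v)\le C\phi(u)$ whenever $|u-v|\le1$. Bounding $\phi$ by its averages over unit balls and using Fubini's theorem, we get
\begin{equation}\label{avg}
\int\phi(v)|H(v+z)|\,dv\le C[H]\int\phi\,dv\qquad(z\in\R^3).
\end{equation}
The superscripts c and h will restrict a gain operator to the cold collisions $\{\Phi\le1\}$ and the hot collisions $\{\Phi>1\}$. Put $\omega=1$ in case (P) and $\omega=e^{E/4}$ in case (G).

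\begin{lemma}\label{gain}
Let $H,H_1\ge0$ be functions of $v$, and let $0\le G\le mH_1$. In both cases,
\begin{equation}\label{cold}
\Qc_+(G,m)\le Cm\int\omega G,\qquad \Qc_+(G,mH)\le Cm[H]\Big([H_1]\int\omega G\Big)^{1/2}.
\end{equation}
In case \textup{(P)},
\begin{equation}\label{hotP}
\Qh_<(G,mH)\le C\nu m[H]\int G .
\end{equation}
In case \textup{(G)}, for every $R\ge1$,
\begin{align}
Q_+(G,mH)&\le Cm[H_1][H],\label{G1}\\
\Qh_<(G,mH)&\le Cm[H]\Big(e^{R}\int G+R^{-\mu}[H_1]\,\nu\Big),\label{G2}\\
\Qh_<(M,G)&\le Cm\Big(e^{R}\int G+R^{-b}[H_1]\,\nu\Big).\label{G3}
\end{align}
\end{lemma}

\begin{proof}
We have $Q_+(G,mH)=c_0m\int\Phi^{\gamma-5/2}X\,G'H(v'_*)\,d\Sigma$, where $X=(II_*)^a\Phi^{-2a}m'_*/m$. In case (P), $X\le m'_*/m$. In case (G), conservation of energy and $II'_*\le\Phi^2$ give
\begin{equation}\label{X}
X\le\Big(\frac{I_*}\Phi\Big)^ae^{(E'-E_*)/2}\Big(\frac{\la E\ra}{\la E'_*\ra}\Big)^{\beta/2}.
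\end{equation}

\emph{Cold collisions.} If $\Phi\le1$, then $\la E\ra\simeq\la E'_*\ra$ and $E'\le\frac12(|v_*|+2)^2+1\le2E_*+5$. Hence $X\le C\omega'$ in both cases. The first bound in \eqref{cold} follows from \eqref{int} in the variables $(p',p_*)$.

For the second, use $(p',p'_*)$ and split into the regions $\varrho/2<\sqrt\Phi\le\varrho$, for $\varrho=1,\frac12,\frac14,\dots$. In such a region, $p'$ and $p'_*$ lie in $B_\varrho=\{u:|u-v|\le2\varrho\}\times(0,\varrho^2]$. By the Cauchy--Schwarz inequality and $\omega m\le C$,
\[
\int_{B_\varrho}H\le C\varrho^{7/2}[H],\qquad
\int_{B_\varrho}\omega G\le C\Big(\varrho^{7/2}[H_1]\int\omega G\Big)^{1/2}.
\]
As $\Phi^{\gamma-5/2}\le C\varrho^{-5}$, the total power of $\varrho$ is $-5+\frac72+\frac74=\frac14$. The sum over $\varrho$ converges.

\emph{Hot collisions.} We use $(p',p_*)$, so that $v'_*=v+v_*-v'$. Let $\Phi>1$ and $E'\le E'_*$. In case (P), $m\,\Phi^{\gamma-5/2}X\le C\la\Phi\ra^{\gamma-5/2}\la E+E_*\ra^{-k}$. Then \eqref{hotP} follows from \eqref{avg} and \eqref{int}.

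In case (G), the last factor of \eqref{X} is at most $C\la E_*\ra^{|\beta|/2}$. By \eqref{kin},
\[
\Phi^{\gamma-b}=\Phi^{\gamma+1}\Phi^{-b-1}\le C\la E\ra^{\gamma+1}\la E+E_*\ra^{-b-1}\la E_*\ra^{\gamma+b+2}.
\]
The factor $e^{-E_*/2}$ absorbs all powers of $\la E_*\ra$, and $E+E_*\ge\max\{E,E',E'_*\}$. Integrating in $p_*$ with \eqref{avg}, we find for $R\ge0$ and any $G\geq0$ that
\begin{equation}\label{hotG}
\Qh_<(G,mH\one_{E\ge R})\le Cm[H]\la E\ra^{\gamma+1}\int\la E+E'+R\ra^{-b-1}G'e^{E'/2}dp' .
\end{equation}
Now $me^{E/2}\le\la E\ra^{a-\mu}$, and by \eqref{avg},
\begin{equation}\label{jj}
\int\la E+E'\ra^{-b-1}\la E'\ra^{a-j}H_1(v')\,dp'\le C[H_1]\la E\ra^{-1-j}\qquad(j=0,\gamma).
\end{equation}
Since $\mu\ge\gamma$, \eqref{hotG} with $R=0$ and \eqref{jj} with $j=\gamma$ give $\Qh_<(mH_1,mH)\le Cm[H_1][H]$. Together with symmetry and \eqref{cold}, this proves \eqref{G1}.

For \eqref{G2}, use \eqref{hotG} with $R=0$ and split the integral at $E'=R$. Below $R$ use $e^{E'/2}\le e^R$ and $\gamma<b$. Above $R$ use $\la E'\ra^{-\mu}\le R^{-\mu}$ and \eqref{jj} with $j=0$. For \eqref{G3}, apply the second bound in \eqref{QM} to $G\one_{E<R}$, and apply \eqref{hotG} to $\Qh_<(M,mH_1\one_{E\ge R})$.
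\end{proof}

The linearization of $Q$ at $M$ is $K-\nu$, where $Ku=2Q_+(M,u)-M\cR(u)$. Set $\theta=0$ and $\Lambda=1$ in case (G). From \eqref{crude} and \eqref{povzner} in case (P), and from \eqref{G1} in case (G), we get
\begin{equation}\label{K}
|Q_\pm(u_1,u_2)|\le C\nu m\|u_1\|\|u_2\|,\qquad |Ku|\le(\theta\nu+C)m\|u\| .
\end{equation}
By \eqref{QM} we also have
\begin{equation}\label{Klow}
\one_{E\le R}|Ku|\le C_RM\|u\| .
\end{equation}

\subsection{Relative entropy}
In this subsection $F=M+g\ge0$ is a function of $p$ alone. We assume that
\begin{equation}\label{AH}
|g|\le m(A+H)
\end{equation}
for a number $A>0$ and a function $H=H(v)\ge0$. We put
\[
\sigma=\int|g|\la E\ra^\gamma,\qquad U=(|g|-Am)_+\le mH,\qquad \ell(A)=\frac A{\log(1+A)}\le1+A .
\]

\begin{lemma}\label{entropy}
If $[H]\le A$, then $\sigma+(A\int U)^{1/2}\le C\min\{A,(\ell(A)\ent(F))^{1/2}\}$.
\end{lemma}

\begin{proof}
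The bound by $CA$ follows from \eqref{avg}. For $y\ge-1$ we have $\psi(1+y)\ge\frac12|y|\log(1+|y|)$. For $y\le0$ this follows from $\psi(1+y)\ge y^2/2$, and for $y\ge0$ it is the inequality $\log(1+y)\ge2y/(2+y)$. Let $h=|g|/m$. Since $M\le Cm$, concavity gives
\[
\min\{h,A\}\le\ell(A)\log(1+h)\le C\ell(A)\log(1+|g|/M).
\]
Thus $\int|g|\min\{h,A\}\le C\ell(A)\ent(F)$. The left side is at least $A\int U$. By the Cauchy--Schwarz inequality,
\[
\sigma^2\le\int|g|\min\{h,A\}\cdot\int m\la E\ra^{2\gamma}(1+H/A).
\]
The last integral is bounded, by \eqref{avg} and $k-2\gamma>\frac52$.
\end{proof}

For a solution of \eqref{BE}, the perturbation satisfies
\begin{equation}\label{geq}
Dg+\cR(F)g=\cG,\qquad \cG:=Q_+(F,F)-M\cR(F).
\end{equation}
The next lemma bounds $\cG$. It uses the increasing function
\[
L(A)=\ell(A)\ \text{ in case (P)},\qquad L(A)=(1+A)\exp\big(2R_0(1+A)^{1/\mu}\big)\ \text{ in case (G)}.
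\]

\begin{lemma}\label{key}
There are constants $\theta_1\in[\frac34,1)$, $\epsilon_0\in(0,1)$ and $R_0,C_1\ge1$, independent of $A$, with the following property. Let $Y=\min\{A,(L(A)\ent(F))^{1/2}\}$. If \eqref{AH} holds with $[H]\le\epsilon_0A$, then $\sigma\le C_1Y$ and
\[
|\cG|\le m\big\{\theta_1A\,\cR(F)+C_1(1+A)Y\big\}.
\]
\end{lemma}

\begin{proof}
Since $L\ge\ell$, Lemma \ref{entropy} gives $\sigma+(A\int U)^{1/2}\le CY$. Also $|M\cR(g)|\le Cm\sigma$.

\textbf{Case (P).} We write $\cG=2Q_<(F,g)+2Q_<(g,M)-M\cR(g)$. The middle term is bounded by $Cm\sigma$, by \eqref{crude} with $j=k+\gamma$. Split $|g|=g_1+U$ with $g_1=\min\{|g|,Am\}$, and let $R\ge1$. For $E\ge R$, \eqref{povzner} and $F\le M+|g|$ give
\[
2Q_<(F,g_1)\le Am\{\theta\cR(F)+C\sigma+CR^{-1}\}.
\]
For $E<R$, \eqref{QM} and \eqref{crude} give
\[
Q_<(F,g_1)\le Q_+(M,|g|)+AQ_<(|g|,m)\le C_R(1+A)\sigma m .
\]
By \eqref{kin}, $\nu\int F\le C(\cR(F)+1+\sigma)$. Hence \eqref{hotP} yields
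\[
\Qh_<(F,U)\le C\epsilon_0Am(\cR(F)+1+\sigma).
\]
Since $F\le(C+A)m+U$, the two bounds in \eqref{cold} yield
\[
\Qc_+(F,U)\le Cm\Big\{(1+A)\sigma+A\Big(A\int U\Big)^{1/2}\Big\}.
\]
Finally, $1\le C(\cR(F)+\sigma)$ by the lower bound in \eqref{nu}. Altogether,
\[
|\cG|\le m\big\{(\theta+CR^{-1}+C\epsilon_0)A\,\cR(F)+C_R(1+A)Y\big\}.
\]
It remains to fix $R$ large and $\epsilon_0$ small.

\textbf{Case (G).} Here any $\epsilon_0\in(0,1)$ will do. We write $\cG=Q_+(g,2M+g)-M\cR(g)$. By \eqref{G1}, $|\cG|\le C(1+A)Am$. This proves the claim when $Y=A$.

Suppose that $Y<A$, and put $R=R_0(1+A)^{1/\mu}$. The constants $C$ below do not depend on $R_0$. Lemma \ref{entropy} gives $\sigma\le Ce^{-R}Y\le CR_0^{-\mu}$. For large $R_0$ it follows that $\cR(F)\ge\nu(1-C\sigma)\ge\nu/2$. By \eqref{G2} and \eqref{G3},
\begin{align*}
\Qh_+(|g|,2M+|g|)&=2\Qh_<(|g|,M+|g|)+2\Qh_<(M,|g|)\\
&\le Cm\big\{(1+A)e^R\sigma+\big((1+A)R^{-\mu}+R^{-b}\big)A\nu\big\}.
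\end{align*}
Next, $\int\omega|g|\le e^{R/4}\sigma+CAe^{-R/8}$. By \eqref{cold} and Young's inequality,
\[
\Qc_+(|g|,2M+|g|)\le Cm(1+A)\big(e^R\sigma+Ae^{-R/16}\big).
\]
Since $e^{-R/16}\le CR^{-\mu}$, we obtain
\[
|\cG|\le Cm\big\{(R_0^{-\mu}+R_0^{-b})A\,\cR(F)+(1+A)Y\big\}.
\]
A large $R_0$ gives the claim with $\theta_1=\frac34$.
\end{proof}

\section{A priori estimate}
Let $F=M+g$ be a mild solution on $[0,T]$ such that $\|F(t)\|$ is bounded and $\cE(F(t))\le\cE(F_0)$. Fix $\eta\in(0,1)$ and $A_0\ge\max\{1,\|g(0)\|\}$. The constants $c,C$ in this section do not depend on $T$, $\eta$ or $A_0$. Set
\[
\kappa=\frac{c_1}2(1-e^{-\nu_0})\int_\cK M,\qquad \kappa_1=(1-\theta_1)\kappa,\qquad
\xi=\big(A_0L(A_0)\cE(F_0)\big)^{1/3},
\]
and define
\begin{gather*}
A(t)=\eta+(A_0-\eta)e^{-\kappa_1(t-1)_+},\qquad
Y(t,x)=\min\big\{A(t),\big(L(A(t))\,\ent(F(t,x))\big)^{1/2}\big\},\\
Z(t,x,v)=\int_0^te^{-\theta_1\kappa\tau}\,Y(t-\tau,x-\tau v)\,d\tau .
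\end{gather*}
Note that $A(t-\tau)\le e^{\kappa_1\tau}A(t)$. By Fubini's theorem, an inequality valid for almost every $(t,x,p)$ is valid at almost every time on almost every characteristic. We use this without further mention.

\subsection{$\cR(F)$ estimate}
We begin with the effect of transport on $Y$.

\begin{lemma}\label{disp}
If $\xi\le1$, then $Z\le CA(t)$ and $[Z(t,x,\cdot)]\le C\xi$ for all $(t,x)$.
\end{lemma}

\begin{proof}
The first bound holds because $Y\le A$ and $\theta_1\kappa-\kappa_1\ge\kappa/2$. A ball of radius $\tau$ covers each point of $\T^3$ at most $C(1+\tau^3)$ times, and $\|Y(t)\|_{L^2(\T^3)}^2\le\xi^3/A_0$. The change of variables $y=x-\tau v$ therefore gives
\[
[Y(t-\tau,x-\tau\,\cdot)]\le\min\big\{A_0,\ C(\xi^3/A_0)^{1/2}(1+\tau^{-3/2})\big\}.
\]
Apply Minkowski's inequality, using the first bound for $\tau\le\xi/A_0$ and the second for larger $\tau$.
\end{proof}

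We say that the \emph{a priori assumption} holds on $[0,T']$ if, almost everywhere for $t\le T'$,
\begin{equation}\label{apriori}
|g|\le m\{A(t)+\tilde H(t,x,v)\}\quad\text{for some $\tilde H\ge0$ with}\quad[\tilde H(t,x,\cdot)]\le\epsilon_0A(t).
\end{equation}

\begin{lemma}\label{Rf}
If $\xi\le c$ and \eqref{apriori} holds on $[0,T']$, then $\cR(F)\ge r(t):=\kappa\one_{t\ge1}$ almost everywhere for $t\le T'$.
\end{lemma}

\begin{proof}
Let $g_-=\max\{-g,0\}\le M$. Since $F\ge M-g_-\ge0$, we have $Q_+(F,F)\ge\nu M-2Q_+(M,|g|)$. Where $g<0$ we also have $F\cR(F)\le\nu F+M\cR(|g|)$. For $p\in\cK$, \eqref{QM} and Lemma \ref{key} then give
\[
Dg_-+\nu g_-\le C\sigma\le CY .
\]
Let $t\ge1$. Integration over $[t-1,t]$ shows that $F\ge(1-e^{-\nu_0})M-CZ$ on $\cK$. By \eqref{nu} and Lemma \ref{disp}, $\cR(F)\ge2\kappa-C\xi\ge\kappa$.
\end{proof}

\subsection{$L^\infty$ estimate}
\begin{lemma}\label{Linfty}
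If $\xi\le c\eta$, then $\|g(t)\|\le CA(t)(1+A(t))$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
Let $H(t,x,v)$ solve
\[
DH+r(t)H=C_1(1+A)Y,\qquad H|_{t=0}=0 .
\]
We have $\exp(-\int_{t-\tau}^tr)\le e^{\kappa}e^{-\kappa\tau}$ and $1+A(t-\tau)\le e^{\kappa_1\tau}(1+A(t))$. Thus $0\le H\le C(1+A)Z$. Since $1+A\le2A/\eta$, Lemma \ref{disp} gives, for $c$ small,
\[
H\le CA(1+A),\qquad [H]\le\tfrac12\epsilon_0A .
\]
Put $h=|g|/m$ and $W=A+H$. It suffices to prove that $h\le W$. By \eqref{geq} and the definitions,
\begin{equation}\label{hW}
Dh+\cR(F)h\le|\cG|/m,\qquad DW=-(1-\theta_1)r\,(A-\eta)-rH+C_1(1+A)Y .
\end{equation}

Both $h$ and $W$ are continuous along almost every characteristic, and $h\le W$ at $t=0$. Let $t_*$ be the largest time such that $h\le W$ on $[0,t_*]$ along almost every characteristic. Suppose that $t_*<T$. For $0<s\le T-t_*$, let $\zeta$ be the essential supremum of $(h-W)_+$ over $t\le t_*+s$. It is bounded independently of $s$.

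Apply Lemma \ref{key} with $A+\zeta$ in place of $A$, and bound the corresponding $Y$ by $A+\zeta$. As $DW$ is bounded and $W\ge A$, we get
\[
D(h-W)+\cR(F)(h-W)\le\theta_1\zeta\,\cR(F)+C',
\]
where $C'$ may depend on $F$ and $A_0$ but not on $s$. Integrating from $t_*$ and using $\cR(F)\ge0$, we find $\zeta\le\theta_1\zeta+C's$. Hence $\zeta\le\epsilon_0\eta/2$ for small $s$.

So \eqref{apriori} holds on $[0,t_*+s]$ with $\tilde H=H+\zeta$. On this interval $\cR(F)\ge r$ by Lemma \ref{Rf}. Lemma \ref{key}, now with $A$ and $\tilde H$, and \eqref{hW} give
\[
Dh+\cR(F)h\le\theta_1A\,\cR(F)+C_1(1+A)Y\le DW+\cR(F)W .
\]
Therefore $h\le W$ on $[0,t_*+s]$, a contradiction.
\end{proof}

\section{Local-in-time existence in $L^\infty$}
\begin{lemma}\label{local}
In either case, let $F_0\ge0$ and $\|F_0\|<\infty$. Then \eqref{BE} has a mild solution on $[0,T]$, where $T=c/(1+\|F_0\|)$, with $\|F(t)\|\le C(1+\|F_0\|)$. It conserves mass, momentum and energy, and $\cE(F(t))\le\cE(F_0)$. On any interval there is at most one mild solution with bounded norm.
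\end{lemma}

\begin{proof}
We first record the classical $L^1$ stability estimate; compare \cite{Ar}. Let $F,G\ge0$ have bounded norms and solve \eqref{BE} with added source terms $S_1,S_2$. For $\phi=\la E\ra\operatorname{sgn}(F-G)$, the collision symmetries give
\begin{align*}
\int\{Q(F,F)-Q(G,G)\}\phi
&=\frac{c_1}2\iiint\Phi^\gamma P(p'|p,p_*)(F-G)(F+G)_*(\phi'+\phi'_*-\phi-\phi_*)\,dp'dp_*dp\\
&\le c_1\iint\Phi^\gamma|F-G|(F+G)_*\la E_*\ra\,dp_*dp .
\end{align*}
Since $\int m\la E\ra^{1+\gamma}<\infty$, the function $y=\iint|F-G|\la E\ra\,dp\,dx$ satisfies
\begin{equation}\label{stab}
y'\le C\|F+G\|\,y+\iint|S_1-S_2|\la E\ra\,dp\,dx .
\end{equation}
This proves uniqueness.

Let $\chi_n(z)=\min\{1,n/\la z\ra\}$. Define $Q^n_\pm$ and $\cR^n$ by inserting the collision-invariant factor $\chi_n(E+E_*)$. By \eqref{K}, $\|Q^n_\pm(F,G)\|\le Cn\|F\|\|G\|$. On a short interval, the map $G\mapsto F$ given by
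\[
DF+\cR^n(G)F=Q_+^n(G,G),\qquad F(0)=F_0+M/n,
\]
is therefore a contraction on a ball of nonnegative functions. Its fixed point $F^n$ continues as long as its norm is bounded, and this norm is continuous in $t$.

We have $Q^n_+\le\chi_n(E)Q_+$, and $\chi_n(E)\le(1+1/\Lambda)\chi_n(E+E')$ when $\Lambda E'\le E$. Thus \eqref{povzner} or \eqref{G1} gives
\[
Q_+^n(F^n,F^n)\le m\|F^n\|\big\{\theta'\cR^n(F^n)+C\|F^n\|\big\},\qquad\theta'=\theta(1+1/\Lambda)<1 .
\]
Integrating along characteristics, we see that $N(t)=\sup_{\tau\le t}\|F^n(\tau)\|$ satisfies $N\le N(0)+\theta'N+CtN^2$. By continuity, $N\le2N(0)/(1-\theta')$ on $[0,T]$, for every $n$.

Since $\cR^n(F^n)$ is bounded, $F^n\ge c_nM$ with $c_n>0$. So $|\log(F^n/M)|\le C_n(\la E\ra+|\log I|)$, which is integrable against $m$. This justifies the usual symmetrization. It gives the conservation laws and $\cE(F^n(t))\le\cE(F_0+M/n)$. Finally,
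\[
\int|(Q-Q^n)(F^n,F^n)|\la E\ra\le C\|F^n\|^2\iint\big(1-\chi_n(E+E_*)\big)\la E+E_*\ra^{1+\gamma}mm_*\,dp\,dp_*\to0 .
\]
By \eqref{stab}, $F^n$ converges in $L^1_{x,p}$, uniformly in $t$. Dominated convergence shows that the limit is a mild solution, that it obeys the conservation laws, and that $\cE(F_0+M/n)\to\cE(F_0)$. Fatou's lemma gives the entropy inequality.
\end{proof}

\section{Global-in-time existence in $L^\infty$}
The only result on \eqref{BE} that we quote is the following theorem for small data.

\begin{theorem}[{\cite[Theorem 1.2]{DL}}]\label{DL}
Let $\beta_1>5$ and $w_1=(1+|v|+\sqrt I)^{\beta_1}$. There are $\varepsilon_1,\lambda,C>0$ with the following property. If $F_0=M+\sqrt Mf_0\ge0$ has the mass, momentum and energy of $M$, and $\|w_1f_0\|_{L^\infty}\le\varepsilon_1$, then \eqref{BE} has a global mild solution $M+\sqrt Mf$ with $\|w_1f(t)\|_{L^\infty}\le Ce^{-\lambda t}\|w_1f_0\|_{L^\infty}$.
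\end{theorem}

We transfer this decay to our norms by a splitting in the manner of \cite{Ca,GMM}. Let $\bP u$ be the linear combination of $M,vM,EM$ with the same total mass, momentum and energy as $u$.

\begin{lemma}\label{linear}
There is $\vartheta\in(0,\kappa_1]$ with the following property. Let $\|u\|$ be bounded on $[0,T]$, let $Du+\nu u-Ku=S$, and let $\bP u(t)=0$ for all $t$. Then, with $C$ independent of $T$,
\[
\sup_{t\le T}e^{\vartheta t}\|u(t)\|\le CN,\qquad N:=\|u(0)\|+\sup_{t\le T}e^{\vartheta t}\|S(t)/\nu\| .
\]
\end{lemma}

\begin{proof}
By \eqref{K}, the operator $u\mapsto\int_0^te^{-\nu\tau}Ku(t-\tau,x-\tau v,p)\,d\tau$ has norm at most $\theta+Ct_0$ on $[0,t_0]$. So the linear equation is uniquely solved by a Neumann series on consecutive short intervals, and
\begin{equation}\label{wp}
\sup_{t\le T}\|u(t)\|\le C_T\big(\|u(0)\|+\sup_{t\le T}\|S/\nu\|\big).
\end{equation}
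Let $\cS(t)$ be the solution operator for $S=0$. Then $\cS(t)\bP=\bP\cS(t)=\bP$. We claim that
\begin{equation}\label{decay}
\|\cS(t)u_0\|\le Ce^{-\lambda t}\qquad\text{if }|u_0|\le\la E\ra M\text{ and }\bP u_0=0 .
\end{equation}
Suppose first that $u_0/M$ is bounded. For small $s>0$, apply Theorem \ref{DL} to $M+su_0$ with $\beta_1=\max\{\beta,8\}$. It gives a solution $M+su^s$ with $\|u^s(t)\|\le Ce^{-\lambda t}$, where $C$ does not depend on $s$ or $u_0$. The function $u^s$ solves the linear equation with source $sQ(u^s,u^s)$. Letting $s\to0$ and using \eqref{K} and \eqref{wp}, we get \eqref{decay}. In general, replace $u_0$ by $u_0\one_{E\le n}$, and restore the zero moments by subtracting a combination of $(1,v,E)M\one_{E\le1}$. These functions converge to $u_0$ in $\|\cdot\|$ and are bounded by $2\la E\ra M$ for large $n$. The claim follows.

Fix $\theta_2\in(\theta,1)$, and $R$ such that $|Ku|\le\theta_2\nu m\|u\|$ for $E>R$. Choose $0<\vartheta<\min\{\lambda,\kappa_1,(1-\theta_2)\nu_0\}$. Let $u_1$ solve
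\[
Du_1+\nu u_1=\one_{E>R}Ku_1+S,\qquad u_1(0)=u(0).
\]
Since $\theta_2\int_0^\infty\nu e^{-(\nu-\vartheta)\tau}d\tau\le\theta_2\nu_0/(\nu_0-\vartheta)<1$, this solution exists and $\|u_1(t)\|\le CNe^{-\vartheta t}$. The difference $u-u_1$ solves the full linear equation with zero data and source $\phi=\one_{E\le R}Ku_1$. As $\bP u=0$, Duhamel's formula gives
\[
u(t)=(1-\bP)u_1(t)+\int_0^t\cS(t-\tau)(1-\bP)\phi(\tau)\,d\tau .
\]
By \eqref{Klow}, $|(1-\bP)\phi(\tau)|\le CNe^{-\vartheta\tau}\la E\ra M$. Now apply \eqref{decay}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thmG}(i) and \ref{thmP}}]
Take $A_0=CM_0$, with $C\ge1$ such that $\|F_0-M\|\le A_0$. Then
\[
A_0L(A_0)\le\exp(CM_0^{1/\mu})\ \text{ in case (G)},\qquad A_0L(A_0)\le\frac{CM_0^2}{\log M_0}\ \text{ in case (P)}.
\]
Below we fix $\eta$ depending only on $\alpha,\beta,\delta,c_0$. With a suitable constant, the entropy hypothesis of either theorem gives $\xi\le c\eta$. Lemma \ref{Linfty} then bounds $\|F(t)\|$ independently of the interval of existence. Repeated use of Lemma \ref{local} yields a unique global solution. It obeys the conservation laws, and
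\begin{equation}\label{glob}
\|F(t)-M\|\le CA(t)(1+A(t))\qquad(t\ge0).
\end{equation}

Let $T_0=1+\kappa_1^{-1}\log(A_0/\eta)$. For $t\ge T_0$ we have $A(t)\le2\eta$, so $\|F(t)-M\|\le C\eta$. By conservation, the parameters of $M_\infty$ are within $C\eta$ of $(1,0,1)$. Near this point, the derivatives of $M_{\rho,u,\Theta}$ in its parameters are bounded by $CI^ae^{-3E/4}\le Cm$. Thus $\|M_\infty-M\|\le C\eta$ when $\eta$ is small.

The function $u=F-M_\infty$ has $\bP u=0$ and solves
\[
Du+\nu u-Ku=S:=Q(u,F-M)+Q(M_\infty-M,u).
\]
By \eqref{K}, $\|S/\nu\|\le C\eta\|u\|$ for $t\ge T_0$. Apply Lemma \ref{linear} from time $T_0$, and fix $\eta$ so small that the source is absorbed. Since $\vartheta\le\kappa_1$, we get
\[
\|u(t)\|\le C\eta e^{-\vartheta(t-T_0)}\le CA_0e^{-\vartheta t}\qquad(t\ge T_0).
\]
For $t\le T_0$ we have $\eta\le A(t)\le CA_0e^{-\kappa_1t}$. Then \eqref{glob} gives $\|u(t)\|\le CA_0^2e^{-\vartheta t}$.
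\end{proof}

\section{Optimality}
In this section $\beta$ is any real number, $m=I^{a/2}e^{-E/2}\la E\ra^{-\beta/2}$ and $\mu=(a+\beta)/2$. For $R\ge1$ let $\Omega(R)=\{I\ge R+2,\ E\le4R\}$. This set has measure $\simeq R^{5/2}$, so
\begin{equation}\label{mass}
R^{-b}\int_{\Omega(R)}me^{E/2}\simeq R^{-\mu}.
\end{equation}
The iteration below is related to the proof of Maxwellian lower bounds in \cite{PW}. Here we need the exact rate $e^{-E/2}$, so we keep only collisions in which one molecule receives almost all the energy.

\begin{lemma}\label{cascade}
There is $C_*>0$ with the following property. Let $R\ge1$ and $N>0$. Let $F_0\ge0$ be independent of $x$ and even in $v$, with
\[
\int F_0\la E\ra\le N,\qquad R^{-b}\int_{\Omega(R)}F_0e^{E/2}\ge C_*N .
\]
Put $T=\{(1-2^{-\gamma})NR^\gamma\}^{-1}$. If $F$ is a mild solution with $\la E\ra^5F$ bounded on $[0,T]$, then
\[
\int F(T)\exp\Big\{\Big(\frac12-\frac1{8R}\Big)E\Big\}=\infty .
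\]
In particular, no mild solution has $(F-M)/m$ bounded on $[0,T]$.
\end{lemma}

\begin{proof}
By Lemma \ref{local} in case (P) with $k=5$, the solution is unique and conserves mass and energy. So it is independent of $x$ and even in $v$, and $\cR(F)\le c_1N\la E\ra^\gamma$. For $n\ge0$ put
\[
\rho_n=2^nR,\qquad y_n(t)=\rho_n^{-b}\int_{\Omega(\rho_n)}F(t)e^{E/2}.
\]
Consider the collisions with
\begin{equation}\label{select}
p',p'_*\in\Omega(\rho_n),\quad v'\cdot v'_*\le0,\quad |v_*|\le1,\quad v_*\cdot(v'+v'_*)\ge0,\quad I_*\le1 .
\end{equation}
By conservation of momentum and energy,
\[
I=I'+I'_*-I_*-v'\cdot v'_*+v_*\cdot(v'+v'_*)-|v_*|^2\ge2\rho_n+2,\qquad E\le E'+E'_*\le8\rho_n .
\]
Thus $p\in\Omega(\rho_{n+1})$, $I\simeq\Phi\simeq\rho_n$ and $e^{E/2}\ge ce^{(E'+E'_*)/2}$. Write $dp\,d\Sigma=dp'dp'_*dp_*$. The integral of $I_*^a$ over the $p_*$ allowed in \eqref{select} is a positive constant. Since $F$ is even, the condition $v'\cdot v'_*\le0$ costs at most a factor $\frac12$. Hence
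\[
\int_{\Omega(\rho_{n+1})}Q_+(F,F)e^{E/2}\ge c\rho_n^{\gamma-b}(\rho_n^by_n)^2 .
\]
It follows that
\[
y_0'\ge-CNR^\gamma y_0,\qquad y_{n+1}'\ge\rho_n^\gamma\,(cy_n^2-CNy_{n+1}).
\]

Let $t_0=0$ and $t_{n+1}=t_n+(N\rho_n^\gamma)^{-1}$, so that $t_n\uparrow T$. Put $z_n=N^{-1}\inf_{[t_n,T]}y_n$. The first inequality gives $z_0\ge cC_*$. For $t\in[t_{n+1},T]$, integrate the second over $[t-(N\rho_n^\gamma)^{-1},t]$. This gives $z_{n+1}\ge c_2z_n^2$, with $c_2>0$ independent of $n,N,R$.

Choose $C_*$ so that $c_2z_0\ge e$. Then $c_2z_n\ge\exp(2^n)$. Since $E/(8R)\le2^{n-1}$ on $\Omega(\rho_n)$, the integral in the statement is at least $c_2^{-1}N\exp(2^{n-1})$ for every $n$. The last assertion follows because the same integral is finite for $M+Cm$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thmG}(ii) and \ref{thmB}(ii)}]
Let $N=\int M\la E\ra$ and $G=C_2R^\mu m\one_{\Omega(R)}$. By \eqref{mass}, we can fix $C_2$ so that $R^{-b}\int Ge^{E/2}\ge C_*N$ for all $R\ge1$. Also $\int G\la E\ra\le CR^{b+1}e^{-R/2}$. Define
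\[
F_0=M+G-(\lambda_1+\lambda_2E)M\one_{E\le1},
\]
where $\lambda_1,\lambda_2$ are chosen so that $F_0$ has the mass and energy of $M$. Its momentum is zero, so $M_\infty=M$. We have $|\lambda_i|\le CR^{b+1}e^{-R/2}$. For large $R$, therefore, $F_0\ge0$ and
\[
\|w(F_0-M)/\sqrt M\|_{L^\infty}\le C(1+R^\mu).
\]
Since $\psi(1+y)\le y\log(1+y)\le y^2$, and $\log(1+G/M)\le CR$, for large $R$ we get
\[
\cE(F_0)\le CR\int G+C(\lambda_1^2+\lambda_2^2)\le e^{-R/4}.
\]
By Lemma \ref{cascade}, no mild solution keeps $w(F-M)/\sqrt M$ bounded up to the time $CR^{-\gamma}$.

If $\mu>0$, take $R=cM_0^{1/\mu}$ with $c$ small and $M_0$ large. This proves Theorem \ref{thmG}(ii). If $\mu\le0$, that is, $\beta\le1-\delta/2$, the amplitude stays bounded as $R\to\infty$. This proves Theorem \ref{thmB}(ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmB}(i)}]
Here $\mu<\gamma$. Take $F_0=m\one_{\Omega(R)}$, so that $|F_0-M|\le Cm$ uniformly in $R$. By \eqref{mass}, the second hypothesis of Lemma \ref{cascade} holds with $N=cR^{-\mu}$. The first holds for large $R$, because $\int F_0\la E\ra$ is exponentially small. The existence time is therefore at most $CR^{\mu-\gamma}$, which tends to zero as $R\to\infty$.
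\end{proof}

\end{document}
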